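\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rth}{r_{\rm th}}
\newcommand{\Tr}{{\rm Tr}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Strong gravitational lensing by Kerr-like wormholes at finite wavelength: Diffraction at the triple root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strong deflection of massless scalar waves by a Kerr-like wormhole whose throat lies close to a photon orbit.
For light rays, the deflection angle diverges logarithmically at a double root of the radial potential and as $|b-b_t|^{-1/4}$ at a triple root.
We reduce the wave problem near the triple root to an inverted quartic oscillator, with error bounds that are uniform in the impact parameter $b$, the throat parameter and the frequency $\omega$.
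The power law is then replaced by a bounded function built from the eigenvalues of the quartic oscillator.
At the critical impact parameter the deflection angle is $1.98\,\kappa\,(M\omega)^{1/3}$ to leading order, with $\kappa$ known in closed form for every subextremal spin, and one quarter of the flux crosses the throat.
For an equatorial beam, the flux of the $n$th relativistic image changes from an $n^{-5}$ law to a frequency-dependent exponential decay at $n\sim(M\omega)^{1/3}$.
At the same time the ratio of transmitted to reflected image flux changes from $4$ to $1$.
The ray limit also corrects the published triple-root coefficients of the rotating wormhole.
\end{abstract}

\maketitle

\section{Introduction}

A wormhole joins two regions of spacetime through a throat \cite{ER,MT}.
None has been observed.
Wormholes are nevertheless a useful benchmark for tests of black holes, because a small change of the metric is enough to replace a horizon by a throat.
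Damour and Solodukhin made this change in the Schwarzschild metric \cite{DS}, and Bueno {\it et al.} made it in the Kerr metric \cite{Bueno}.
The outcome is the Kerr-like wormhole, in which one extra parameter $\lambda$ fixes the position of the throat.

Gravitational waves \cite{LIGO} and horizon-scale images \cite{EHT} now probe the region where such objects would differ from black holes.
Lensing in this region is described by the strong deflection limit (SDL).
Near an ordinary photon orbit the deflection angle diverges logarithmically \cite{Bozza}, and the same is true near an unstable orbit on a throat \cite{Shaikh}.
Tsukamoto found a stronger divergence, with exponent $-1/4$, when the throat of the static wormhole coincides with its photon sphere \cite{Tsukamoto20}.
Hsieh, Lee and Lin extended this to the Kerr-like wormhole \cite{HLL}.
They traced the logarithms to double roots of the radial potential and the power law to a triple root, and they located the relativistic images.
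The static problem has since been sharpened.
Exact coefficients were obtained for degenerate photon spheres away from a throat \cite{IST}.
The throat coefficients were corrected numerically, with evidence for a ratio $\sqrt2$ between transmitted and reflected rays \cite{Tsukamoto26}.
The expansion for rays reflected by a general quartic maximum, including a subleading logarithm, was derived in \cite{LZW}.

All of these results belong to geometric optics.
They describe images that accumulate as $n^{-4}$, but they cannot tell how many of these images survive at a given wavelength.
For a nondegenerate photon sphere, winding waves are well understood in terms of complex angular momentum \cite{AT,DFR}.
That description rests on a nonzero instability exponent, and the exponent vanishes at the triple root.
Wave scattering by wormholes has been studied in other regimes \cite{Bueno,Lima}, but we know of no finite-wavelength counterpart of the power-law SDL.

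Here we derive one for a massless scalar field.
Theorem~\ref{T1} gives the phase shifts of all partial waves in a fixed neighborhood of a triple root, with error bounds.
Theorem~\ref{T2} turns this into a formula for the deflection angle, which is uniform as the double root at the throat merges into the triple root and which does not diverge.
Theorem~\ref{T3} gives the brightness of the relativistic images through the transition from rays to diffraction.

Several tools are classical.
We use the deflection function of Ford and Wheeler \cite{FW}, the method of comparison equations \cite{MG,Olver}, and the spectral theory of the quartic oscillator \cite{Sibuya,Voros}.
Our normal form is a symmetric case of the versal deformations of \cite{KL}, for which we include a proof.
The scale $\omega^{-4/3}$ that appears below is known from resolvent estimates for degenerate trapping \cite{CW}.

The paper is arranged as follows.
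Section~\ref{secII} introduces the wormhole, the wave equation and the deflection angle.
Section~\ref{secIII} states and proves the finite-wavelength SDL.
The ray limit is treated in Sec.~\ref{secIV} and the relativistic images in Sec.~\ref{secV}.
We conclude in Sec.~\ref{secVI}.
Appendix~\ref{appA} bounds the angular eigenvalue, and Appendix~\ref{appB} extends the results to more general metrics.

\section{Kerr-like wormholes and the deflection of waves}
\label{secII}

We set $G=c=M=1$, so that $\omega$ stands for $M\omega$.
The spin is fixed with $|a|<1$, and its sign distinguishes direct ($a>0$) from retrograde ($a<0$) motion.
For $\lambda>0$ the metric is \cite{Bueno}
\be
\begin{split}
ds^2={}&-\Big(1-\frac{2r}{\Sigma}\Big)dt^2-\frac{4ar\sin^2\theta}{\Sigma}\,dt\,d\phi+\frac{\Sigma}{\hat\Delta}\,dr^2+\Sigma\,d\theta^2\\
&+\Big(r^2+a^2+\frac{2a^2r\sin^2\theta}{\Sigma}\Big)\sin^2\theta\,d\phi^2 ,
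\end{split}
\ee
where
\be
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2r+a^2,\qquad \hat\Delta=\Delta-2\lambda^2r .
\ee
The throat $\rth$ is the larger zero of $\hat\Delta$, and the other zero is $a^2/\rth$.
Writing $r=\rth+\rho^2$ gives a regular coordinate $\rho\in\mathbb R$ that covers both exteriors.

For a field $e^{-i\omega t+im\phi}\,\Theta(\theta)\psi(\rho)$ with $b=m/\omega$, the wave equation separates into
\be\label{angular}
-\frac1{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{d\Theta}{d\theta}\Big)+\omega^2\Big(\frac b{\sin\theta}-a\sin\theta\Big)^2\Theta=\omega^2K\,\Theta
\ee
and
\be\label{radial}
\frac{d^2\psi}{dx^2}+\omega^2R\,\psi=0,\qquad R=(r^2+a^2-ab)^2-K\Delta .
\ee
Here $x$ is the odd function of $\rho$ defined by
\be
\frac{dx}{d\rho}=\frac{2}{\sqrt{\Delta\,(r-a^2/\rth)}},
\ee
so that $dx=dr/\sqrt{\Delta\hat\Delta}$ for $\rho>0$.
Equation (\ref{radial}) is exact, and $R$ is the radial potential of Kerr null geodesics.
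We regard $p=(b,K,\lambda)$ as a continuous parameter.

The real even and odd solutions, labeled $j=e,o$, define phase shifts by
\be\label{phase}
\psi_j\simeq R^{-1/4}\sin(\omega r_*+\delta_j),\qquad r_*=r+(2+\lambda^2)\log r,\qquad \rho\to+\infty .
\ee
A wave incident from one side is reflected and transmitted with the amplitudes
\be\label{RT}
\begin{split}
\mathcal R&=-\tfrac12\big(e^{2i\delta_e}+e^{2i\delta_o}\big)=-\cos(\delta_e-\delta_o)\,e^{i(\delta_e+\delta_o)},\\
\mathcal T&=-\tfrac12\big(e^{2i\delta_e}-e^{2i\delta_o}\big)=-i\sin(\delta_e-\delta_o)\,e^{i(\delta_e+\delta_o)} .
\end{split}
\ee

Equatorial rays have $K=(b-a)^2$.
Their wave counterparts are the modes $\ell=m$, for which $K$ is the lowest eigenvalue $K_\omega(b)$ of (\ref{angular}).
Appendix~\ref{appA} shows that, for $b>|a|$,
\be\label{Kw}
K_\omega(b)=(b-a)^2+O(\omega^{-1}),\qquad K_\omega'(b)=2(b-a)+O(\omega^{-1}).
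\ee
Both amplitudes in (\ref{RT}) carry the phase $\delta_e+\delta_o$.
Following \cite{FW}, we therefore define a single deflection angle for reflected and transmitted waves,
\be\label{def}
\hat\alpha_\omega(b)+\pi=-\frac1\omega\frac{d}{db}(\delta_e+\delta_o),\qquad K=K_\omega(b).
\ee

In geometric optics $\delta_e+\delta_o$ is replaced by $2\omega W$, where
\be\label{W}
W=\lim_{r\to\infty}\Big(\int_{r_0}^r\sqrt R\,dx-r_*\Big).
\ee
The lower limit $r_0$ is the outermost turning point, or the throat if there is no turning point.
With $K=(b-a)^2$ one has $dR/db=-2\Omega$, and (\ref{def}) becomes the ray deflection angle of \cite{HLL},
\be\label{ray}
\hat\alpha+\pi=2\int_{r_0}^\infty\frac{\Omega\,dr}{\sqrt{\Delta\hat\Delta R}},\qquad \Omega=r\,[\,b(r-2)+2a\,].
\ee

We call $p_t$ a {\it triple point} if $R(\rth)=R'(\rth)=0<R''(\rth)$ there.
The geodesic potential $\hat\Delta R/\Delta$ then has a triple root at the throat.
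Since $R$ has no cubic term, it factorizes as $(r-\rth)^2(r^2+2\rth r+{\rm const})$.
The second factor is positive at $\rth$ and increasing, so $R>0$ for $r>\rth$.

On the equator the triple point occurs when the throat reaches the Kerr light ring $r_t\in(1,4)$.
In terms of $r_t$,
\be\label{triple}
a=\frac{\sqrt{r_t}\,(3-r_t)}2,\qquad b_t=\frac{\sqrt{r_t}\,(3+r_t)}2,\qquad \lambda_t=\frac{r_t-1}{\sqrt8},
\ee
and $R=r(r+2r_t)(r-r_t)^2$.
Off the equator, triple points occur where the throat meets a spherical photon orbit \cite{KK}.

\section{Deflection angle in the strong deflection limit at finite wavelength}
\label{secIII}

We first collect the main results and then derive them in turn.
The letters $c$ and $C$ denote positive constants that may depend on $a$ and $p_t$, but not on $p$ or $\omega$.
The starting point is an exact normal form of the radial potential.

\begin{lemma}\label{L1}
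Near a triple point there are real analytic functions $\mu(p)$, $\nu(p)$ and $w(p)$, with $\mu(p_t)=\nu(p_t)=0$, and an odd increasing analytic change of variable $y(\rho;p)$ of the real line, such that
\be\label{normal}
R\,dx^2=P(y)\,dy^2,\qquad P=y^4+\mu y^2+\nu,
\ee
\be\label{match}
\frac{y^3}3+\frac{\mu y}2=r_*+w+o(1),\qquad \rho\to+\infty .
\ee
\end{lemma}

With
\be
z=\omega^{1/3}y,\qquad A=\omega^{2/3}\mu,\qquad B=\omega^{4/3}\nu,
\ee
this suggests comparing (\ref{radial}) with the inverted quartic oscillator
\be\label{model}
u''+(z^4+Az^2+B)\,u=0,\qquad u\simeq\frac1z\sin\Big(\frac{z^3}3+\frac{Az}2+\delta_j^0\Big).
\ee
Its even and odd phase shifts $\delta^0_j(A,B)$ do not depend on the wormhole.
We write
\be
N_j=\partial_B\delta_j^0,\qquad N=N_e+N_o,\qquad N_j^*=1+\max_{|B'-B|\le1}N_j(A,B').
\ee

\begin{theorem}\label{T1}
Let $p_t$ be a triple point, equatorial or not.
For all $p$ in a fixed neighborhood of $p_t$, all $\omega\ge1$ and $j=e,o$, the following statements hold.

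(i) With a suitable branch of $\delta_j$,
\be\label{sandwich}
\delta_j^0(A,B-C\omega^{-2/3})\le\delta_j-\omega w\le\delta_j^0(A,B+C\omega^{-2/3}).
\ee

(ii) If $N_j^*\le c\,\omega^{2/3}$, then for $q=b$ or $q=K$,
\be\label{deriv}
\big|\partial_q\big(\delta_j-\omega w-\delta_j^0(A,B)\big)\big|\le C\omega^{2/3}N_j^*N_j .
\ee

(iii) For every $A_0>0$, $N_j^*$ is bounded in the region $A\ge-A_0-|B|^{1/2}/12$.
\end{theorem}

On the equator, a subscript $b$ denotes the total derivative along $K=K_\omega(b)$ for waves and along $K=(b-a)^2$ for rays.
Two ray quantities at the triple point enter the result,
\be\label{kappa}
\kappa=-\nu_b(p_t)=\frac{16\,r_t^{7/6}}{3^{1/3}(r_t-1)(9-r_t)^{2/3}},\qquad \bar b=-\pi-2w_b(p_t).
\ee
An explicit integral for $\bar b$ is given in (\ref{bbar}).
We also need the eigenvalues $E_0\approx1.0604$, $E_1\approx3.7997,\dots$ of $H=-d^2/d\xi^2+\xi^4$ on the real line \cite{Voros}.

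\begin{theorem}\label{T2}
Fix $C_0>0$.
For large $\omega$ and all $(b,\lambda)$ in a fixed neighborhood of $(b_t,\lambda_t)$ with $\lambda\ge\lambda_t-C_0\omega^{-2/3}$,
\be\label{main}
\hat\alpha_\omega=-\pi-2w_b-\omega^{1/3}\nu_b\,N-\omega^{-1/3}\mu_b\,\partial_A(\delta_e^0+\delta_o^0)+O(\omega^{-1/3}N),
\ee
and $|\hat\alpha_\omega|\le C\omega^{1/3}$.

For $\lambda=\lambda_t$, the function $\nu$ vanishes at an impact parameter $b_\omega=b_t+O(\omega^{-1})$.
Put $\beta=-\kappa\,\omega^{4/3}(b-b_\omega)$.
Then, for $|b-b_\omega|\le c\,\omega^{-2/3}$,
\be\label{core}
\hat\alpha_\omega=\kappa\,\omega^{1/3}N(0,\beta)+\bar b+O\big((1+|\beta|)^{-3/4}+\omega^{-1/6}\big),
\ee
\be\label{Nsum}
N(0,\beta)=\frac{\sqrt3}2\sum_{k=0}^\infty\frac{E_k}{E_k^2-\beta E_k+\beta^2}.
\ee
In particular, at $b=b_\omega$,
\be\label{peak}
\hat\alpha_\omega=\frac{3^{7/6}\,\Gamma(1/3)^5}{2^{14/3}\pi^2}\,\kappa\,\omega^{1/3}+O(1),\qquad |\mathcal T|^2=\frac14+O(\omega^{-1/3}).
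\ee
\end{theorem}

The numerical factor in (\ref{peak}) is $N(0,0)\approx1.983$, and $N(0,\beta)$ never exceeds $4/3$ of this value.
The error in (\ref{main}) is smaller than the term $\omega^{1/3}\nu_bN$ by a factor $\omega^{-2/3}$ throughout the region.
This region contains the triple root and the nearby double roots on the throat, approached from either side.
For large $|\beta|$ we shall find
\be\label{tails}
N(0,\beta)\simeq\mathcal C_\pm|\beta|^{-1/4},\qquad
\mathcal C_+=\frac{\Gamma(1/4)^2}{4\sqrt{2\pi}}\approx1.311,\qquad \mathcal C_-=\sqrt2\,\mathcal C_+,
\ee
where the upper sign refers to $b>b_\omega$ and the lower sign to $b<b_\omega$.
The power law is thus the tail of (\ref{core}), and it fails within a distance of order $\omega^{-4/3}$ from $b_\omega$.

\subsection{The normal form of the radial potential}

To prove Lemma~\ref{L1}, let $Q(\rho;p)=R\,(dx/d\rho)^2$.
This function is even in $\rho$ and analytic near $(0;p_t)$.
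At $p_t$ it equals $\rho^4\gamma(\rho)^2$ with $\gamma(0)>0$, and (\ref{normal}) is solved by
\be
y_0=\Big(3\int_0^\rho\rho'^2\gamma(\rho')\,d\rho'\Big)^{1/3}.
\ee
Choose $\rho_0$ so small that $Q$ is analytic, and $y_0/\rho$ and $y_0'$ are analytic and nonzero, in the complex disk $|\rho|\le2\rho_0$.
Let $\mathcal Y$ be the Banach algebra of even series $\sum f_k\rho^{2k}$ with norm $\sum|f_k|\rho_0^{2k}$.
Let $\mathcal X$ be the space of odd series whose derivative lies in $\mathcal Y$.

The map
\be
(y,\mu,\nu;p)\mapsto(y^4+\mu y^2+\nu)\,y'^2-Q(\,\cdot\,;p)\in\mathcal Y
\ee
is analytic for $y\in\mathcal X$.
Its differential in $(y,\mu,\nu)$ at $(y_0,0,0;p_t)$ is
\be
(\dot y,\dot\mu,\dot\nu)\mapsto2y_0^2y_0'\,(y_0^2\dot y)'+(\dot\mu y_0^2+\dot\nu)\,y_0'^2 .
\ee
Given $f\in\mathcal Y$, there is exactly one pair $(\dot\mu,\dot\nu)$ for which $f-(\dot\mu y_0^2+\dot\nu)y_0'^2$ is divisible by $\rho^4$.
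Dividing this remainder by $2y_0^2y_0'$, integrating from $0$ and dividing by $y_0^2$ gives a unique $\dot y\in\mathcal X$.
The differential is therefore invertible.
The implicit function theorem yields $y$, $\mu$ and $\nu$, which are analytic in $p$ and real for real $p$.

For $p$ near $p_t$ we have $Q>0$ on $\rho\ge\rho_0/2$ and $P>0$ on $y\ge y(\rho_0/2)$.
We continue $y$ to infinity by integrating $\sqrt P\,dy=\sqrt Q\,d\rho$.
Since $\sqrt{R/(\Delta\hat\Delta)}=1+(2+\lambda^2)/r+O(r^{-2})$, the result at large distance is
\be\label{far}
\frac{y^3}3+\frac{\mu y}2+O(y^{-1})=r_*+w(p)+O(r^{-1}).
\ee
The remainders are convergent series in $1/y$ and $1/r$ with coefficients analytic in $p$.
This proves the lemma.

For $q=b$ or $K$ we now define, as functions of $y$,
\be
J=\frac{dx}{dy},\qquad \sigma=\tfrac12\{x,y\},\qquad h=J^2\,\partial_qR,\qquad g=\partial_qy\big|_x ,
\ee
where $\{x,y\}$ is the Schwarzian derivative.
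Relation (\ref{far}) can be differentiated term by term.
It gives $r=y^3/3+O(y)$ and $J=\sqrt{P/R}\simeq9y^{-4}$, and each $y$ derivative lowers the power by one.
It also gives $\sqrt P\,g=O(y)$, because $r_*$ does not depend on $q$.
Together with $\partial_qR=O(r^2)$ this implies
\be\label{bounded}
\sigma=O(y^{-2}),\qquad h=O(y^{-2}),\qquad g'''=O(y^{-4}).
\ee
These three functions are therefore bounded on the whole line, uniformly in $p$.

To obtain $\kappa$, put $D=\Delta(\rth)(\rth-a^2/\rth)/4$.
Evaluating (\ref{normal}) at $\rho=0$ gives $\nu\,y'(0)^2=R(\rth)/D$.
At the equatorial triple point,
\be
y'(0)^6=\frac{3r_t^2}{D},\qquad D=\frac{r_t(r_t-1)^3(9-r_t)}{64},\qquad \Omega(r_t)=\frac{r_t^{5/2}(r_t-1)}2 .
\ee
Hence $\kappa=2\Omega(r_t)(3r_t^2)^{-1/3}D^{-2/3}$, which is (\ref{kappa}).

\subsection{The inverted quartic oscillator}

\begin{lemma}\label{L2}
(a) For $A\ge0$ and real $B$, $N_j(A,B)\le\frac43N_j(0,0)$.

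(b) For real $A,B$ with $|A|\le(1+|B|)^{1/2}/10$,
\be\label{symbol}
|\partial_A^l\partial_B^kN_j|\le C_{kl}\,(1+|B|)^{-1/4-k-l/2}.
\ee

(c) Equations (\ref{Nsum}) and (\ref{tails}) hold, and the latter may be differentiated.
Moreover $\delta_e^0(0,0)=\pi/3$, $\delta_o^0(0,0)=\pi/6$, and $N(0,0)$ is the numerical factor in (\ref{peak}).
\end{lemma}

We use the following case of Sibuya's theorem \cite{Sibuya}.
The differential equation in (\ref{model}) has a solution $F$, entire in $(z,A,B)$, with
\be
F=z^{-1}e^{i(z^3/3+Az/2)}\,[\,1+O(z^{-1})\,].
\ee
This form and its derivative hold in closed subsectors of $|\arg z-\pi/6|<\pi/2$, locally uniformly in $(A,B)$.
Let $F_e=F'(0)$ and $F_o=F(0)$.
For real parameters, the solution in (\ref{model}) is ${\rm Im}(e^{i\delta_j^0}F)$, so $\delta_j^0=-\arg F_j$ modulo $\pi$.

On the ray $z=e^{i\pi/6}\xi$, $\xi>0$, the solution $F$ decays and the equation reads $(L_A-B)u=0$, where
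\be
L_A=e^{-i\pi/3}H-e^{i\pi/3}A\xi^2 .
\ee
We take $H$ and $L_A$ on the half line, with the Neumann condition for $j=e$ and the Dirichlet condition for $j=o$.
The eigenvalues of $H$ are then the $E_k$ with $k$ even or odd.
They grow like $k^{4/3}$, so the resolvent is of trace class.

Let $\varphi$ be the solution that obeys the boundary condition, with initial data independent of $B$.
The diagonal of the Green function is $\varphi F/(\varphi'F-\varphi F')$.
We integrate it along the ray using $\varphi F=(\varphi'\partial_BF-\varphi\,\partial_BF')'$.
The term at infinity vanishes because $\partial_BF/F=O(1/z)$.
This gives $\Tr(L_A-B)^{-1}=-\partial_B\log F_j$, and therefore
\be\label{trace}
N_j={\rm Im}\,\Tr(L_A-B)^{-1}.
\ee
Setting $A=0$ and adding the two parities gives (\ref{Nsum}).

For (a), put $H_A=H+A\xi^2\ge H$.
For real $B$ we can write $L_A-B=H_A^{1/2}(X-i\sqrt3/2)H_A^{1/2}$ with $X$ bounded and self-adjoint.
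The trace norm of the resolvent is then at most $(2/\sqrt3)\Tr H^{-1}$.
Since $N_j(0,0)=(\sqrt3/2)\Tr H^{-1}$, (a) follows.

For (b), put $\tilde H=H+|B|$.
For $E>0$ we have $|e^{-i\pi/3}E-B|\ge(E+|B|)/2$, so
\be
\|\tilde H^{1/2}(L_0-B)^{-1}\tilde H^{1/2}\|\le2 .
\ee
From $H\ge1$ and $H\ge\xi^4$ we get $\xi^2\le(1+|B|)^{-1/2}\tilde H$ and $1+|B|\le\tilde H$.
Take complex $A$ and $B'$ with $|A|\le(1+|B|)^{1/2}/8$ and $|B'-B|\le(1+|B|)/8$.
A Neumann series gives $\|\tilde H^{1/2}(L_A-B')^{-1}\tilde H^{1/2}\|\le4$.
Hence $\Tr(L_A-B')^{-1}$ is analytic there and bounded by $4\Tr\tilde H^{-1}\le C(1+|B|)^{-1/4}$.
Cauchy's estimates give (\ref{symbol}).

For (c), Weyl's law says that the number of $E_k$ below $E$ is asymptotic to $(4\mathcal C_+/3\pi)E^{3/4}$.
Rescaling $E=|\beta|s$ in (\ref{Nsum}) gives
\be
|\beta|^{1/4}N(0,\beta)\to\frac{\sqrt3\,\mathcal C_+}{2\pi}\int_0^\infty\frac{s^{3/4}\,ds}{s^2\pm s+1}=\mathcal C_\pm\qquad(\beta\to\mp\infty).
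\ee
The differentiated series are treated in the same way.

At $A=B=0$ the even and odd solutions are $\sqrt{\pi z/6}\,J_\varsigma(z^3/3)$, with Bessel index $\varsigma=-1/6$ and $+1/6$.
Their asymptotic forms give the stated phases.
We have $N_j=\int_0^\infty u^2dz$, as follows from (\ref{wronsk}) below, and the Weber--Schafheitlin integral \cite{Watson} gives
\be
N_j(0,0)=\frac{\pi}{6^{4/3}}\,\frac{\Gamma(1/3)\,\Gamma(\varsigma+1/3)}{\Gamma(2/3)^2\,\Gamma(\varsigma+2/3)} .
\ee
By the reflection and duplication formulas, $N_e=2N_o$ and $N_o=3^{1/6}\Gamma(1/3)^5/(2^{14/3}\pi^2)$.
This agrees with the known sum rules for the $E_k$ \cite{Voros} and completes the proof.

Parts (a) and (b) cover the region of Theorem~\ref{T1}(iii), enlarged by $|B'-B|\le1$, except for a compact set.
Since $N_j$ is continuous, (iii) follows.

\subsection{Comparison of the phase shifts}

The substitution $\psi=\omega^{1/3}J^{1/2}u(z)$ turns (\ref{radial}) exactly into
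\be\label{perturbed}
u''+(z^4+Az^2+B+v)\,u=0,\qquad v=\omega^{-2/3}\sigma(\omega^{-1/3}z).
\ee
By (\ref{bounded}), $\|v\|_\infty\le C\omega^{-2/3}$.

Fix the parity $j$ and work on $z\ge0$.
For any bounded real $v$, the function $v/z^2$ is integrable at infinity.
The Liouville--Green theorem \cite{Olver} then gives a solution $u_v$ with the asymptotic form in (\ref{model}) and a phase $\delta^v$.
For the $v$ in (\ref{perturbed}), Eq.~(\ref{match}) shows that $\delta_j=\omega w+\delta^v$.
The Wronskian of two such solutions gives
\be\label{wronsk}
\sin(\delta^{v_2}-\delta^{v_1})=\int_0^\infty(v_2-v_1)\,u_{v_1}u_{v_2}\,dz .
\ee
In particular $N_j=\int_0^\infty u_0^2\,dz$.
The same identity shows that the phase increases along any linear path on which $v$ increases pointwise.
Comparing $v$ with the constants $\pm\|v\|_\infty$ proves (i).

For (ii) we must compare the solutions themselves.
Let $\tilde u$ be the solution of (\ref{model}) with the sine replaced by a cosine.
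Both $u_0$ and $\tilde u$ are square integrable, and $u_0'\tilde u-u_0\tilde u'=1$.
The Green function
\be
G(z,z')=u_0(\min(z,z'))\,\tilde u(\max(z,z'))
\ee
therefore defines a compact self-adjoint operator.

Suppose that $Gf=f/d$ with $f\neq0$.
Then $f$ solves the model equation with $B+d$ in place of $B$, has parity $j$, and is asymptotic to a multiple of $\tilde u$.
Thus $\delta_j^0(A,B+d)-\delta_j^0(A,B)$ is an odd multiple of $\pi/2$.
This requires $|d|\ge1/N_j^*$, so $\|G\|\le N_j^*$.

Choose $c$ in the theorem so that $\epsilon=N_j^*\|v\|_\infty\le1/2$, and put $U=(1-Gv)^{-1}u_0$.
This function solves (\ref{perturbed}), has parity $j$, and satisfies $\|U-u_0\|\le2\epsilon\sqrt{N_j}$ in $L^2$.
At infinity $U\simeq u_0+\zeta\tilde u$, where $\zeta=\int u_0vU\,dz$ obeys $|\zeta|\le2\epsilon$.
Hence $u_v=U/\sqrt{1+\zeta^2}$ up to sign, and
\be\label{close}
\|u_v\|\le2\sqrt{N_j},\qquad \|u_v-u_0\|\le3\epsilon\sqrt{N_j},\qquad \int_0^\infty|u_v^2-u_0^2|\,dz\le9\epsilon N_j .
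\ee

We now vary $q$.
For an equation $\psi_{xx}+V\psi=0$ whose solution is normalized as in (\ref{phase}), the Wronskian identity in the variable $x$ gives
\be
\partial_q\delta=\omega^{-1}\int_{x>0}(\partial_qV)\,\psi^2\,dx .
\ee
For $V=\omega^2R$ this reads
\be\label{dexact}
\partial_q\delta_j=\omega^{4/3}\int_0^\infty h\,u_v^2\,dz .
\ee
The comparison function $\omega^{1/3}J^{1/2}u_0$ has the phase $\omega w+\delta_j^0$.
It solves the equation with $V=\omega^2R+\frac12\{y,x\}$.
Since $\partial_q\{y,x\}=g'''/J^2$, the same identity gives
\be\label{dmodel}
\partial_q(\omega w+\delta_j^0)=\omega^{4/3}\int_0^\infty h\,u_0^2\,dz+\frac{\omega^{-2/3}}2\int_0^\infty g'''u_0^2\,dz .
\ee
We subtract (\ref{dmodel}) from (\ref{dexact}) and use (\ref{bounded}) and (\ref{close}).
The difference is at most $C\omega^{4/3}\epsilon N_j+C\omega^{-2/3}N_j$, which proves (\ref{deriv}).

\subsection{The throat on or outside the light ring}

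To prove Theorem~\ref{T2}, we first check that its parameters lie in the region of Theorem~\ref{T1}(iii).
Take $K=(b-a)^2$.
Since $\kappa\ne0$, we may use $(\nu,\lambda)$ as local coordinates.

On $\nu=0$ the throat is a zero of $R$.
The coefficient of $\rho^2$ in (\ref{normal}) then shows that $\mu$ has the sign of $R'(\rth)$.
Because $dR/db=-2\Omega<0$ near $r_t$, the zeros of $R$ near $r_t$ exist only for $b\ge b_t$ and lie on either side of $r_t$.
For $\lambda\ge\lambda_t$ the throat is the outer one, so $\mu\ge0$ on this part of the curve $\nu=0$.

Moving off this curve, and allowing for the shift (\ref{Kw}), we find
\be
\mu\ge-C\big(|\nu|+\omega^{-2/3}\big),\qquad\text{that is,}\qquad A\ge-C-C|\nu|^{1/2}|B|^{1/2}.
\ee
In a small neighborhood $C|\nu|^{1/2}\le1/12$, so $N_j^*$ is bounded.
Inserting (\ref{deriv}) into (\ref{def}) gives (\ref{main}).
The bound $|\hat\alpha_\omega|\le C\omega^{1/3}$ follows from (\ref{dexact}) and (\ref{close}).

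Now set $\lambda=\lambda_t$.
By (\ref{Kw}), the derivatives $\mu_b$, $\nu_b$ and $w_b$ differ from their ray values at $p_t$ by $O(|b-b_t|+\omega^{-1})$.
Hence $\nu$ has a unique zero $b_\omega=b_t+O(\omega^{-1})$.
For $|b-b_\omega|\le c\,\omega^{-2/3}$ with $c$ small,
\be
B=\beta\,[\,1+O(\omega^{-2/3})\,],\qquad |A|\le C\big(\omega^{-1/3}+\omega^{-2/3}|\beta|\big)\le\tfrac1{10}.
\ee
Integrating (\ref{symbol}) from $B=0$ gives
\be\label{dA}
|\partial_A^l\delta_j^0|\le C_l(1+|B|)^{1/4},\qquad l\ge1,\quad |A|\le\tfrac1{10}.
\ee
Since $|\beta|\le C\omega^{2/3}$, the $\mu_b$ term of (\ref{main}) is $O(\omega^{-1/6})$.
By (\ref{symbol}), replacing $N(A,B)$ with $N(0,\beta)$ changes (\ref{main}) by $O((1+|\beta|)^{-3/4}+\omega^{-1/6})$.
This proves (\ref{core}).

At $b=b_\omega$ we have $B=0$ and $A=O(\omega^{-1/3})$.
Equation (\ref{sandwich}) and Lemma~\ref{L2}(c) then give $\delta_e-\delta_o=\pi/6+O(\omega^{-1/3})$ modulo $\pi$, and (\ref{peak}) follows.

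\section{Deflection angle in the ray limit}
\label{secIV}

The normal form also evaluates the ray integral (\ref{ray}).
By Lemma~\ref{L1},
\be
W=w+\lim_{Y\to\infty}\Big(\int_{y_*}^Y\sqrt P\,dy-\frac{Y^3}3-\frac{\mu Y}2\Big),
\ee
where $y_*$ is the largest real zero of $P$, or $0$ if there is none.
For noncritical rays, differentiation gives the exact formula
\be\label{rayexact}
\hat\alpha=-\pi-2w_b-\nu_bI_0-\mu_bI_2,
\ee
\be
I_0=\int_{y_*}^\infty\frac{dy}{\sqrt P},\qquad I_2=\lim_{Y\to\infty}\Big(\int_{y_*}^Y\frac{y^2\,dy}{\sqrt P}-Y\Big).
\ee
It has the same structure as (\ref{main}), with complete elliptic integrals in place of the oscillator phases.
It is logarithmically singular on the two double-root lines of \cite{HLL}.
These are $\nu=0$ with $\mu>0$, where the throat carries an unstable orbit, and $4\nu=\mu^2$ with $\mu<0$, where the light ring lies outside the throat.

For $\lambda=\lambda_t$, both $\mu$ and $\nu$ are $O(b-b_t)$.
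Rescaling $y$ by $|\nu|^{1/4}$ gives $I_0=\mathcal C_\pm|\nu|^{-1/4}+O(|\nu|^{1/4})$ and $I_2=O(|\nu|^{1/4})$.
Here we used $\int_1^\infty(y^4-1)^{-1/2}dy=\mathcal C_+$ and $\int_0^\infty(y^4+1)^{-1/2}dy=\mathcal C_-$.
Therefore
\be\label{power}
\hat\alpha=\bar a_\pm\Big|\frac b{b_t}-1\Big|^{-1/4}+\bar b+O\big(|b-b_t|^{1/4}\big),
\ee
\be\label{abar}
\bar a_\pm=\mathcal C_\pm\frac{\kappa^{3/4}}{b_t^{1/4}}=\frac{8\,(2/3)^{1/4}\,\mathcal C_\pm\,r_t^{3/4}}{(r_t-1)^{3/4}(9-r_t)^{1/2}(r_t+3)^{1/4}} .
\ee
The leading term agrees with the tails (\ref{tails}) of the wave formula (\ref{core}), which were derived independently.

The constant $\bar b$ is the same on both sides.
To compute it, define at the triple point
\be
f(r)=\frac{4\Omega}{\sqrt{r(r+2r_t)\,\Delta\,(r-a^2/r_t)}} .
\ee
Differentiating the action between a fixed $\rho>0$ and infinity with respect to $b$, in both variables $\rho$ and $y$, gives
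\be
\int_\rho^\infty\frac{f(r_t+\rho'^2)}{\rho'^2}\,d\rho'=-2w_b+\frac\kappa y+O(\rho).
\ee
Since $y$ is odd in $\rho$, we have $\kappa/y=f(r_t)/\rho+O(\rho)$.
Letting $\rho\to0$, we obtain
\be\label{bbar}
\bar b=-\pi+\int_0^\infty\frac{f(r_t+\rho^2)-f(r_t)}{\rho^2}\,d\rho .
\ee

The triple-root coefficients of \cite{HLL} were estimated by cutting off the divergent integral, and they equal (\ref{abar}) with $\mathcal C_\pm$ replaced by $1$.
For every spin they are therefore too small, by a factor $1.311$ for reflected rays and $1.854$ for transmitted rays.
The angular offsets of high-order images scale as $\bar a_\pm^4$, so they increase by factors of $2.95$ and $11.8$.

For $a=0$, Eq.~(\ref{abar}) gives $3.3507$ and $4.7386$.
These values are close to the numerical estimates $3.3507$ and $4.7469$ of \cite{Tsukamoto26}, and the constant $\mathcal C_+$ appears in the static formula of \cite{LZW}.
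Table~\ref{tab} lists the coefficients for several spins.

\begin{table}[h]
\caption{\label{tab}Triple-root coefficients from (\ref{triple}), (\ref{kappa}) and (\ref{abar}). The last column is the leading coefficient of $\hat\alpha_\omega(b_\omega)/(M\omega)^{1/3}$ in (\ref{peak}).}
\begin{tabular}{ccccccc}
\hline\hline
~$a/M$~ & ~$r_t/M$~ & ~$\lambda_t$~ & ~$\kappa$~ & ~$\bar a_+$~ & ~$\bar a_-$~ & ~$\kappa N(0,0)$~\\
\hline
$0.9$ & 1.558 & 0.197 & 8.75 & 5.14 & 7.26 & 17.4\\
$0.5$ & 2.347 & 0.476 & 6.30 & 3.66 & 5.18 & 12.5\\
$0$ & 3 & 0.707 & 6.05 & 3.35 & 4.74 & 12.0\\
$-0.5$ & 3.532 & 0.895 & 6.15 & 3.25 & 4.60 & 12.2\\
$-0.9$ & 3.910 & 1.029 & 6.32 & 3.23 & 4.57 & 12.5\\
\hline\hline
\end{tabular}
\end{table}

\section{Relativistic images at finite wavelength}
\label{secV}

Let $\lambda=\lambda_t$, and consider a beam along the equatorial plane made of the modes $\ell=m$.
We take its incoming amplitude on the equator to be $\sum_m\chi(m-m_\omega)e^{im\phi}$, where $m_\omega=\omega b_\omega$.
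The profile $\chi$ is any fixed smooth function of compact support with $\chi(0)=1$.
By Poisson summation the reflected amplitude is $\sum_n\mathcal A_R(\phi+2\pi n)$, with
\be\label{AR}
\mathcal A_R(\Phi)=\int\chi(m-m_\omega)\,\mathcal R\,e^{im\Phi}\,dm .
\ee
The transmitted amplitude $\mathcal A_T$ is defined in the same way with $\mathcal T$.

As is usual in the complex angular momentum method \cite{AT}, we identify the terms of this sum with the relativistic images.
The term with total angle $\Phi$ has been deflected by $\hat\alpha=\Phi-\pi$, and the $n$th image in the forward direction has $\hat\alpha=2\pi n$.
We introduce
\be
\tau=\frac{\hat\alpha-\bar b}{\kappa\,\omega^{1/3}},\qquad S_j(\beta)=e^{2i\delta_j^0(0,\beta)},
\ee
and
\be\label{F}
\mathcal F_{R,T}(\tau)=\frac12\int_{-\infty}^\infty\big[S_e(\beta)\pm S_o(\beta)\big]\,e^{-i\beta\tau}\,d\beta .
\ee
By (\ref{symbol}), $|\partial_\beta^kS_j|\le C_k(1+|\beta|)^{-k/4}$.
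For $\tau>0$ the integral (\ref{F}) is therefore defined by repeated integration by parts.

\begin{theorem}\label{T3}
For every $\tau_0>0$, uniformly in $\tau\ge\tau_0$,
\be\label{images}
\kappa\,\omega^{1/3}\,|\mathcal A_{R,T}|=|\mathcal F_{R,T}(\tau)|+O(\omega^{-1/3}).
\ee
The functions $\mathcal F_{R,T}$ depend neither on the spin nor on the beam profile.
They satisfy
\be\label{small}
|\mathcal F_R|^2\simeq8\pi\,\mathcal C_+^4\,\tau^{-5},\qquad|\mathcal F_T|^2\simeq32\pi\,\mathcal C_+^4\,\tau^{-5},\qquad\tau\to0,
\ee
and, with a constant $Z>0$,
\be\label{large}
|\mathcal F_R|^2\simeq|\mathcal F_T|^2\simeq Z\,e^{-\sqrt3E_0\tau},\qquad\tau\to\infty .
\ee
\end{theorem}

\subsection{The image amplitudes}

In (\ref{AR}) we substitute $m-m_\omega=-\beta/(\kappa\omega^{1/3})$.
On the support of $\chi$ we have $|\beta|\le C\omega^{1/3}$ and $b-b_t=O(\omega^{-1})$.
Using (\ref{Kw}), we find
\be
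\begin{split}
&B=\beta+O(\omega^{-2/3}),\qquad A=A_1(\beta)+O(\omega^{-4/3}),\\
&2\omega\,[\,w(b)-w(b_\omega)\,]=-(\bar b+\pi)(m-m_\omega)+O(\omega^{-1}).
\end{split}
\ee
Here $A_1$ is an affine function with $A_1=O(\omega^{-1/3})$ and $A_1'=O(\omega^{-2/3})$.

By (\ref{sandwich}), (\ref{symbol}) and (\ref{dA}), we may replace $\delta_j-\omega w$ with $\delta_j^0(A_1(\beta),\beta)$ at the cost of an error $O(\omega^{-2/3})$.
Integrated over the support, this error is $O(\omega^{-1/3})$.
Up to a phase common to both parities, it remains to evaluate
\be
\int\Xi_j(\beta)\,S_j(\beta)\,e^{-i\beta\tau}d\beta,\qquad
\Xi_j=\chi\Big(\frac{-\beta}{\kappa\omega^{1/3}}\Big)\,e^{2i[\delta_j^0(A_1(\beta),\beta)-\delta_j^0(0,\beta)]}.
\ee

On the support, $|A_1'|\le C\omega^{-1/3}/(1+|\beta|)$.
By (\ref{symbol}) and (\ref{dA}), the $k$th derivative of the exponent in $\Xi_j$ is then $O(\omega^{-1/3}(1+|\beta|)^{1/4-k})$.
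Together with $\chi(0)=1$ this gives, for all real $\beta$,
\be
|\partial_\beta^k(\Xi_j-1)|\le C_k\,\omega^{-1/3}(1+|\beta|)^{1-k}.
\ee
The ninth derivative of $(\Xi_j-1)S_j$ is thus bounded by $C\omega^{-1/3}(1+|\beta|)^{-5/4}$.
After nine integrations by parts, replacing $\Xi_j$ with $1$ costs $O(\omega^{-1/3}\tau^{-9})$.
This proves (\ref{images}).

\subsection{The ray regime: $\tau\ll1$}

Put $\delta_-=\delta_e^0-\delta_o^0$ at $A=0$.
The integrals (\ref{F}) have the phase $\delta_e^0+\delta_o^0-\beta\tau$ and the amplitudes $\cos\delta_-$ and $i\sin\delta_-$.
The derivative $\partial_\beta\delta_-$ is the series (\ref{Nsum}) with alternating signs.
Bounding an alternating series by the total variation of its summand gives $\partial_\beta^k\delta_-=O(|\beta|^{-k})$.
Furthermore, $\sin^2\delta_-$ is the transmission probability of (\ref{model}).
The ordinary WKB estimates \cite{Olver} show that it tends to $0$ far below the barrier ($\beta\to-\infty$) and to $1$ far above it ($\beta\to+\infty$).

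The phase is stationary where $N(0,\beta)=\tau$.
By (\ref{tails}), for small $\tau$ there are two such points,
\be
\beta\simeq\mp\Big(\frac{\mathcal C_\pm}{\tau}\Big)^4,\qquad|\partial_\beta N|\simeq\frac{\tau^5}{4\,\mathcal C_\pm^4}.
\ee
Rescaling $\beta$ by $\tau^{-4}$ gives a stationary phase integral with large parameter $\tau^{-3}$.
On the remaining dyadic intervals of $\beta$, integration by parts gives a total contribution $O(1)$.
At leading order only the negative point contributes to $\mathcal F_R$, and only the positive point to $\mathcal F_T$.
Thus $|\mathcal F|^2\simeq2\pi/|\partial_\beta N|$ in each case, which is (\ref{small}).

In terms of the original variables, (\ref{small}) corresponds to $|\mathcal A|^2\simeq2\pi\omega\,|db/d\hat\alpha|$ with $\hat\alpha(b)$ given by (\ref{power}).
This is the flux predicted by rays.
It falls as $n^{-5}$, and the transmitted images are four times brighter than the reflected ones.

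\subsection{The diffraction regime: $\tau\gg1$}

By (\ref{trace}), $S_j$ continues to a meromorphic function,
\be
S_j(\beta)=S_j(0)\prod_k\frac{1-e^{-i\pi/3}\beta/E_k}{1-e^{i\pi/3}\beta/E_k}.
\ee
The product runs over even $k$ for $j=e$ and over odd $k$ for $j=o$.
The poles $e^{-i\pi/3}E_k$ are simple.
The series for $\partial_\beta\log S_j$ shows that the derivative bounds on $S_j$ persist in any horizontal strip, away from the poles.

After integrating by parts in (\ref{F}), we may therefore lower the contour to ${\rm Im}\,\beta=-\eta$, with $E_0<2\eta/\sqrt3<E_1$.
Only the first pole of $S_e$ is crossed.
Calling its residue $s_0\ne0$, we obtain for both signs in (\ref{F})
\be
\mathcal F_{R,T}=-i\pi s_0\exp\big(-ie^{-i\pi/3}E_0\tau\big)+O(e^{-\eta\tau}).
\ee
This proves (\ref{large}) with $Z=\pi^2|s_0|^2$.

Consider large $\tau$, in the range where the leading term of (\ref{images}) dominates its error.
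Each additional turn then reduces the flux by the factor
\be\label{perturn}
\exp\Big[-\frac{2\sqrt3\,\pi E_0}{\kappa\,(M\omega)^{1/3}}\Big].
\ee
For an ordinary light ring the corresponding factor is $e^{-2\pi/\bar a}$, where $\bar a$ is the coefficient of the logarithm \cite{Bozza}, and it does not depend on the frequency.
The images of the triple root are thus chromatic, and they are equally bright on the two sides of the throat.

The transition takes place at $n$ of order $\kappa(M\omega)^{1/3}/2\pi$.
For the mass of Sgr~A*, $4.1\times10^6M_\odot$, and $a=0$, this is about $20$ at $100$~Hz and about $3\times10^4$ at $230$~GHz.

\section{Summary and outlook}
\label{secVI}

We have extended the SDL of the Kerr-like wormhole near its triple root from rays to scalar waves.
An exact change of variable maps the radial potential to a quartic polynomial, and the phase shifts follow those of an inverted quartic oscillator with the uniform bounds of Theorem~\ref{T1}.
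When the throat lies on or just outside the light ring, the deflection angle is given by the single formula (\ref{main}) and is at most of order $(M\omega)^{1/3}$.
At the triple root it takes the form (\ref{core}), whose tails are the power law with the corrected coefficients (\ref{abar}).
The $n^{-5}$ law for the image fluxes ends at $n\sim(M\omega)^{1/3}$ and gives way to the exponential decay (\ref{perturn}).

Three limitations should be kept in mind.
First, for $\lambda$ well below $\lambda_t$, a potential well forms between the two light rings and supports narrow resonances.
There (\ref{sandwich}) still holds near the triple point, but (\ref{deriv}) applies only away from the narrowest resonances, and we claim no bound on $\hat\alpha_\omega$.
Second, Theorem~\ref{T3} concerns an equatorial beam.
A point source requires an additional sum over $\ell-m$, for which Theorem~\ref{T1} supplies the near-critical phase shifts.
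Third, we have not treated electromagnetic or gravitational perturbations, whose helicity may shift $b_\omega$.
The last two problems are natural next steps.

\appendix
\section{The lowest angular eigenvalue}
\label{appA}

The potential in (\ref{angular}) can be written as
\be
\Big(\frac b{\sin\theta}-a\sin\theta\Big)^2=(b-a)^2+b^2\cot^2\theta-a^2\cos^2\theta .
\ee
Let $b>|a|$ and $\varepsilon(b)=K_\omega(b)-(b-a)^2$.
The last two terms lie between $(b^2-a^2)\cot^2\theta$ and $b^2\cot^2\theta$.
The lower bound gives $\varepsilon\ge(b^2-a^2)\langle\cot^2\theta\rangle\ge0$, where the average is taken in the lowest mode.
The upper bound, with the trial function $\sin^m\theta$, gives $\omega^2\varepsilon\le m$.
The Hellmann--Feynman formula gives $\varepsilon'=2b\langle\cot^2\theta\rangle$.
Hence
\be
0\le\varepsilon\le\frac b\omega,\qquad0\le\varepsilon'\le\frac{2b^2}{\omega\,(b^2-a^2)} .
\ee
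This proves (\ref{Kw}).
It applies near the triple point because $b_t^2-a^2=3r_t^2>0$.

\section{More general throats}
\label{appB}

The Kerr-like wormhole belongs to the separable family of \cite{BV}.
In that family $r^2$ is replaced by a function $\Xi^2(r)$, while $\Delta$ and $\hat\Delta$ become independent functions.
The inverse metric is
\be
(\Xi^2+a^2\cos^2\theta)\,g^{\mu\nu}\partial_\mu\partial_\nu=-\frac{[(\Xi^2+a^2)\partial_t+a\partial_\phi]^2}{\Delta}+\hat\Delta\,\partial_r^2+\partial_\theta^2+\Big(\frac{\partial_\phi}{\sin\theta}+a\sin\theta\,\partial_t\Big)^2 .
\ee
The wave equation again separates into (\ref{angular}) and (\ref{radial}), now with $R=(\Xi^2+a^2-ab)^2-K\Delta$ and $dx=dr/\sqrt{\Delta\hat\Delta}$.

Fix such a metric and assume the following.
\begin{enumerate}
\item In a regular coordinate $\rho$ through the throat, $\Xi^2$, $\Delta$ and $dx/d\rho$ are even, positive and analytic.
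\item The ratios $\Xi^2/r^2$, $\Delta/r^2$ and $\hat\Delta/r^2$ are analytic in $1/r$ at infinity and tend to $1$.
\item For some $(b,K)$, $R$ has a zero of order four at $\rho=0$ and is positive elsewhere.
\end{enumerate}
These are the only properties used in the proofs of Lemma~\ref{L1} and Theorem~\ref{T1}, once the logarithmic term in $r_*$ is adjusted.
Both statements therefore hold for this class.

Suppose in addition that the triple point is equatorial, with $b_t>|a|$ and $\kappa=-\nu_b(p_t)>0$.
Then (\ref{core})--(\ref{peak}), (\ref{power}) and Theorem~\ref{T3} hold as well.
The metric enters these formulas only through $b_t$, $b_\omega$, $\kappa$ and $\bar b$, and $\bar a_\pm=\mathcal C_\pm\kappa^{3/4}b_t^{-1/4}$.
For $a=0$ the extra conditions are automatic, since $dR/db=-2b\Delta$.
This case includes the three static wormholes studied in \cite{Tsukamoto26}.

\end{document}
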